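\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Hl}{H^{1/2}_{0,}}
\newcommand{\Hr}{H^{1/2}_{,0}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[1]{\langle#1\rangle}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Coercivity with a Sharp Constant\\[0.3em]
A Fractional Test Transformation for Parabolic Problems}
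\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polar decomposition makes the heat equation on a finite time interval coercive, but its test transformation couples space and time. Replacing it by the identity plus the modified Hilbert transform gives an unbounded bilinear form. We construct an explicit transformation that acts in time only and yields a bounded and coercive form on the full energy space. Galerkin approximations are then quasi-optimal on every conforming subspace, with no logarithmic factor, mesh condition or regularity assumption. In the norm induced by the form, the constant is $\sqrt2$ for the heat equation and $(1+(1+\kappa)^2/(4\kappa))^{1/2}$ for measurable symmetric coefficients that vary in time by a factor of at most $\kappa$. We prove that no coercive formulation obtained by a transformation in time has a smaller constant, in any Hilbert norm. For tensor-product finite elements we derive sharp convergence rates, which also hold for the scheme of L\"oscher and Reichelt and improve their error estimate.
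\end{abstract}

\section{Introduction}

Space--time methods discretize a parabolic problem on the whole cylinder $Q=(0,T)\times\Omega$ at once. The resulting freedom in choosing the trial space is useful only if a stable test space can be found for it. This difficulty disappears when a transformation of the test functions makes the bilinear form bounded and coercive, since C\'ea's lemma then applies to every conforming subspace. In practice the transformation should act in time only, so that it can be evaluated without solving spatial problems.

A natural setting is the pair of Lions--Magenes spaces \cite{LM}
\begin{equation}\label{eq:XY}
\begin{aligned}
\X&=\Hl(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega)),\\
\Y&=\Hr(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega)).
\end{aligned}
\end{equation}
Error estimates in such norms go back to Baiocchi and Brezzi \cite{BB}. On the whole time axis, Kaplan \cite{Kaplan} obtained coercivity by combining the identity with the Hilbert transform $\Hb$. Fontes \cite{Fontes} and Larsson and Schwab \cite{LS} use the rotation $\cos\psi\,I+\sin\psi\,\Hb$ and also treat the half-line $(0,\infty)$. A finite terminal time is an obstacle to this approach, because test functions have to satisfy a condition at $t=T$ that trial functions do not.

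The modified Hilbert transformation $\Hb_T$ of Steinbach and Zank \cite{SZ} respects this condition and gives coercivity in the temporal part of the norm. L\"oscher and Reichelt \cite{LR} obtain coercivity in the full norm from the polar decomposition of the heat operator. As the unitary factor depends on the spectrum of the Laplacian, they compute with $\Hb_T+I$ instead. The resulting form is unbounded on $\X$, and on finite element spaces it is bounded up to a factor $1+|\log h_t|$. Their main theorem concerns piecewise linear tensor-product elements on quasi-uniform meshes. For $s\in(1/2,2]$ and $r\in[1,2]$ it states that
\begin{equation}\label{eq:LR}
\norm{u-\widehat u_h}_\X\le C\Big(h_x^{\varrho}+h_t^{s-1/2}\sqrt{1+h_t/h_x^2}\Big)\norm{u}_{s,r},
\qquad \varrho=\min\Big\{r-1,\ r\Big(1-\frac1{2s}\Big)\Big\},
\end{equation}
where $\norm{u}_{s,r}=\norm{u}_{H^s(0,T;L^2(\Omega))}+\norm{u}_{L^2(0,T;H^r(\Omega))}$. They point out that their scheme does not admit a quasi-best approximation estimate.

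Quasi-optimality in $\X$ has been achieved in another way by Diening, Stevenson and Storn \cite{DSS}. Their minimal residual method allows local refinement and initial data in $L^2(\Omega)$. It relies on a Fortin operator constructed for parabolically scaled prismatic meshes. Minimal residual methods for nonlinear problems are studied in \cite{BSS}. For time-fractional diffusion, coercive formulations are given by Li and Xu \cite{LX} and by Egger, Fritz and Wohlmuth \cite{EFW}, but their constants degenerate in the limit of the heat equation.

We show that one transformation in time suffices for all conforming subspaces. It is the product
\[
\Tr_\theta=I_-^\theta D_+^\theta,\qquad 0<\theta<1/2,
\]
of a right-sided fractional integral and a left-sided fractional derivative. For the heat equation we take $\theta=1/4$, which leads to the form
\begin{equation}\label{eq:quarter}
b(u,v)=(D_+^{3/4}u,D_+^{1/4}v)_{L^2(Q)}+(I_+^{1/4}\nabla_xu,D_+^{1/4}\nabla_xv)_{L^2(Q)} .
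\end{equation}
For every $f\in\Y'$ and every closed subspace of $\X$, the Galerkin error is at most $\sqrt2$ times the best approximation error in the norm $b(v,v)^{1/2}$, and at most $4$ times the best approximation error in the norm of \cite{LR}. Theorem~\ref{thm:main} proves this together with its extension to measurable time-dependent coefficients. Theorem~\ref{thm:optimal} shows that the constant $\sqrt2$, and its counterpart for such coefficients, is the smallest that any transformation in time can achieve. Theorem~\ref{thm:rates} replaces the factor in \eqref{eq:LR} by the sharp one, $h_x^\varrho+h_t^{\varrho s/r}$, both for the new scheme and for that of \cite{LR}.

The construction is a Wiener--Hopf factorization of the rotation used in \cite{Fontes,LS}. The fractional calculus behind it is classical \cite{SKM}, and the positivity of products of left- and right-sided operators is also the basis of \cite{LX,EFW}. What we add is an exact identification of the form on $(0,T)$ with a restriction of the form on $\R$, the optimal angle of rotation, and the matching lower bound.

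Section~\ref{sec:angle} relates the constant in C\'ea's lemma to the numerical range of the form. Section~\ref{sec:time} constructs the transformation. Section~\ref{sec:pde} contains the coercive formulation, the proof of its optimality, and an extension to monotone operators. Section~\ref{sec:disc} deals with finite element discretization and preconditioning.

\section{The Angle of a Coercive Form}\label{sec:angle}

All spaces and operators are real unless stated otherwise. When complex arguments appear, operators are extended linearly, and forms are extended to be linear in the first and antilinear in the second argument. For $0<\beta<\pi/2$ we use the closed convex cone
\[
\Sigma_\beta=\{\zeta\in\C:\Re(e^{i\beta}\zeta)\ge0,\ \Re(e^{-i\beta}\zeta)\ge0\}=\{\zeta\in\C:|\Im\zeta|\le\cot\beta\,\Re\zeta\},
\]
whose half-opening is $\pi/2-\beta$.

Let $b$ be a bounded and coercive bilinear form on a Hilbert space $X$, and put $\norm{v}_b=b(v,v)^{1/2}$. The Galerkin approximation of $u\in X$ in a closed subspace $X_h$ is the element $u_h\in X_h$ with $b(u-u_h,v_h)=0$ for all $v_h\in X_h$. Part (i) of the next lemma is a standard estimate for sectorial forms; see \cite{VV} for related results. Part (ii) shows that a change of norm cannot improve it.

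\begin{lemma}\label{lem:cea}
Let $0<\beta<\pi/2$.
\begin{enumerate}
\item[(i)] If $b(z,z)\in\Sigma_\beta$ for all complex $z$, then $|b(u,v)|\le\norm u_b\norm v_b/\sin\beta$, and for every closed subspace
\[
\norm{u-u_h}_b\le\frac1{\sin\beta}\inf_{v_h\in X_h}\norm{u-v_h}_b .
\]
\item[(ii)] Let $\norm\cdot_*$ be any norm on $X$ that comes from an inner product. If
\[
\norm{u-u_h}_*\le\frac1{\sin\beta}\inf_{v_h\in X_h}\norm{u-v_h}_*
\]
for all $u\in X$ and all one-dimensional $X_h$, then $b(z,z)\in\Sigma_\beta$ for all complex $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $b=b_s+b_a$ into its symmetric and antisymmetric parts. For $z=u+iv$ we have $b(z,z)=\norm u_b^2+\norm v_b^2-2i\,b_a(u,v)$. By scaling $u$ and $v$, the condition that $b(z,z)\in\Sigma_\beta$ for all $z$ is equivalent to
\begin{equation}\label{eq:skew}
|b_a(u,v)|\le\cot\beta\,\norm u_b\norm v_b\qquad\forall u,v\in X.
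\end{equation}

(i) Write $b_a(u,v)=b_s(Nu,v)$. Then $b_s(Nu,u)=0$ and $\norm{Nu}_b\le\cot\beta\norm u_b$, so $\norm{u+Nu}_b^2\le(1+\cot^2\beta)\norm u_b^2$. This bounds $b$. The error estimate follows from $\norm{u-u_h}_b^2=b(u-u_h,u-v_h)$.

(ii) In a given two-dimensional subspace choose a basis $e_1,e_2$ that is orthonormal for $b_s$ and orthogonal for $\norm\cdot_*$, ordered so that $\norm{e_1}_*\ge\norm{e_2}_*$. Put $\nu=b_a(e_2,e_1)$. The Galerkin approximation of $e_2$ in $\operatorname{span}\{e_1\}$ is $\nu e_1$, whence
\[
(1+\nu^2)\norm{e_2}_*^2\le\norm{e_2-\nu e_1}_*^2\le(1+\cot^2\beta)\norm{e_2}_*^2 .
\]
Thus $|\nu|\le\cot\beta$. On this subspace $b_a$ is $-\nu$ times the determinant of the coordinates, and \eqref{eq:skew} follows.
\end{proof}

For $\kappa\ge1$ we define $K$, $C_\kappa$ and $\psi_\kappa\in(0,\pi/4]$ by
\begin{equation}\label{eq:const}
K=\frac{(1+\kappa)^2}{4\kappa},\qquad C_\kappa=\sqrt{1+K},\qquad \sin\psi_\kappa=\frac1{C_\kappa},\qquad\cos\psi_\kappa=\frac{\sqrt K}{C_\kappa}.
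\end{equation}
We will use that $\sqrt K\pm\sqrt{K-1}=\kappa^{\pm1/2}$ and $K\ge\sqrt\kappa/2$. The next lemma reflects the fact that the numerical range of a quadratic operator is an ellipse \cite{TW}. We give a direct proof.

\begin{lemma}\label{lem:ellipse}
Let $A$ and $\Hb$ be bounded operators on a Hilbert space with $A=A^*$, $I\le A\le\kappa I$, $\Hb^*=-\Hb$ and $\Hb^2=-I$. Let $\psi=\psi_\kappa$ and $R=\cos\psi\,I+\sin\psi\,\Hb$. Then $(Az,Rz)\in\Sigma_\psi$ for all complex $z$, and for real $v$
\[
\kappa^{-1/2}C_\kappa^{-1}(Av,v)\le(Av,Rv)\le\kappa^{1/2}C_\kappa^{-1}(Av,v).
\]
\end{lemma}

\begin{proof}
The operator $G=A^{1/2}\Hb A^{-1/2}$ satisfies $G^2=-I$ and $\norm G\le\sqrt\kappa$. Hence $P=G^*G$ has the inverse $GG^*$, and its spectrum lies in $[\kappa^{-1},\kappa]$. For $\beta\in\R$, the self-adjoint operator $M=e^{i\beta}G+e^{-i\beta}G^*$ therefore satisfies
\[
M^2=P+P^{-1}-2\cos2\beta\,I\le(\kappa+\kappa^{-1}-2\cos2\beta)I=4(K-\cos^2\beta)I .
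\]
With $y=A^{1/2}z$ we have $(Az,Rz)=\cos\psi\norm y^2+\sin\psi\,(y,Gy)$ and $\Re(e^{-i\beta}(y,Gy))=\frac12(y,My)$. Consequently,
\[
\big|\Re\big(e^{-i\beta}(Az,Rz)\big)-\cos\beta\cos\psi\,(Az,z)\big|\le\sin\psi\sqrt{K-\cos^2\beta}\;(Az,z).
\]
For $\beta=\pm\psi$ the factor on the right is $K/C_\kappa^2=\cos^2\psi$, which proves the first claim. The choice $\beta=0$ gives the second.
\end{proof}

\section{The Time Derivative and its Test Transformation}\label{sec:time}

We first recall how a rotation makes the derivative coercive on $\R$. We then transfer this to a bounded interval by a suitable extension operator.

\subsection{The real line}

Let $\widehat U(\omega)=(2\pi)^{-1/2}\int_\R e^{-i\omega t}U(t)\,dt$. For $U,W\in H^{1/2}(\R)$ we put
\[
|U|_{1/2}^2=\int_\R|\omega||\widehat U|^2\,d\omega,\qquad
\dual{\partial_tU,W}_\R=\int_\R i\omega\,\widehat U\,\overline{\widehat W}\,d\omega .
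\]
From now on $\Hb$ is the Hilbert transform with the sign convention of \cite{LR},
\[
(\Hb U)(t)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{U(s)}{s-t}\,ds ,
\]
so that its symbol is $i\sgn\omega$. The rotation $R_\psi=\cos\psi\,I+\sin\psi\,\Hb$ has the symbol $e^{i\psi\sgn\omega}$. It preserves the $L^2$-norm and $|\cdot|_{1/2}$, and for complex $U$
\begin{equation}\label{eq:lineC}
\dual{\partial_tU,R_\psi U}_\R=\int_\R e^{i(\pi/2-\psi)\sgn\omega}|\omega||\widehat U|^2\,d\omega .
\end{equation}
For $0<\psi<\pi/2$ this number belongs to $\Sigma_\psi$. For real $U$ we have
\begin{equation}\label{eq:lineR}
(U,R_\psi U)_{L^2(\R)}=\cos\psi\,\norm U_{L^2(\R)}^2,\qquad\dual{\partial_tU,R_\psi U}_\R=\sin\psi\,|U|_{1/2}^2 .
\end{equation}

\subsection{The bounded interval}

Let $J=(0,T)$, $H^1_{0,}(J)=\{v\in H^1(J):v(0)=0\}$ and $\Hl(J)=[L^2(J),H^1_{0,}(J)]_{1/2}$. As in \cite{SZ,LR}, the norm is
\[
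\norm v_{\Hl}^2=\frac T2\sum_{k\ge0}\omega_kv_k^2\qquad\text{for }v=\sum_{k\ge0}v_k\sin(\omega_kt),\quad\omega_k=\Big(k+\frac12\Big)\frac\pi T .
\]
With the reflection $(\iota v)(t)=v(T-t)$, we set $\Hr(J)=\iota\Hl(J)$ and $\norm w_{\Hr}=\norm{\iota w}_{\Hl}$. Expanding $w$ in the functions $\cos(\omega_kt)$ shows that $(\partial_tv,w)_{L^2(J)}$ extends to a form $\dual{\partial_tv,w}$ on $\Hl(J)\times\Hr(J)$ of norm one.

\begin{lemma}\label{lem:compare}
Let $U,W\in H^{1/2}(\R)$ with $U=0$ on $(-\infty,0)$ and $W=0$ on $(T,\infty)$.
\begin{enumerate}
\item[(i)] $\norm{U|_J}_{\Hl}\le\sqrt2\,|U|_{1/2}$ and $\norm{W|_J}_{\Hr}\le\sqrt2\,|W|_{1/2}$.
\item[(ii)] For $v\in\Hl(J)$, let $Fv$ be the even reflection of $v$ at $T$, extended by zero outside $(0,2T)$. Then $Fv\in H^{1/2}(\R)$ and $|Fv|_{1/2}\le\sqrt2\,\norm v_{\Hl}$.
\item[(iii)] $\dual{\partial_t(U|_J),W|_J}=\dual{\partial_tU,W}_\R$.
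\end{enumerate}
\end{lemma}

\begin{proof}
Define $(F_1Z)(t)=Z(t)-Z(-t)$ for $t\in J$. The maps $F:L^2(J)\to L^2(\R)$ and $F_1:L^2(\R)\to L^2(J)$ have norm at most $\sqrt2$. The same bound holds between $H^1_{0,}(J)$ and $H^1(\R)$ if both carry the norm $(\norm{\partial_t\cdot}_{L^2}^2+\varepsilon\norm\cdot_{L^2}^2)^{1/2}$. By interpolation it holds for the norms with weights $(\omega_k^2+\varepsilon)^{1/2}$ and $(\omega^2+\varepsilon)^{1/2}$, and we let $\varepsilon\to0$. This proves (ii). Since $F_1U=U|_J$, it also proves (i), where the bound for $W$ follows by reflection.

Identity (iii) is clear if $U\in H^1(\R)$. In general we convolve $U$ with a mollifier supported in $(0,\varepsilon)$, which preserves the support condition, and pass to the limit using (i).
\end{proof}

For $0<\theta<1$ the Riemann--Liouville integrals on $\R$ are
\[
(I_+^\theta g)(t)=\frac1{\Gamma(\theta)}\int_{-\infty}^t(t-s)^{\theta-1}g(s)\,ds,\qquad
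(I_-^\theta g)(t)=\frac1{\Gamma(\theta)}\int_t^\infty(s-t)^{\theta-1}g(s)\,ds .
\]
They are applied to functions on $J$ after extension by zero. For bounded $g$ with compact support, the Fourier transform of $I_\pm^\theta g$ is $(\pm i\omega)^{-\theta}\widehat g$ \cite[\S7.1]{SKM}. For $v\in H^1_{0,}(J)$ we write $D_+^\theta v=(I_+^{1-\theta}\partial_tv)|_J$. The semigroup property of the integrals gives $I_+^\theta D_+^\theta v=v$ on $J$.

\begin{definition}
For $0<\theta<1/2$ and $v\in H^1_{0,}(J)$ we set $\Tr_\theta v=(I_-^\theta D_+^\theta v)|_J$.
\end{definition}

\begin{theorem}\label{thm:T}
Let $0<\theta<1/2$ and $\psi=\pi\theta$. Every $v\in L^2(J)$ has exactly one extension $Ev\in L^2(\R)$ with
\begin{equation}\label{eq:supp}
Ev=0\ \text{ on }(-\infty,0),\qquad R_\psi Ev=0\ \text{ on }(T,\infty).
\end{equation}
The map $E$ is linear and has the following properties.
\begin{enumerate}
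\item[(i)] For $v\in L^2(J)$ and $v\in\Hl(J)$, respectively,
\[
\norm v_{L^2(J)}\le\norm{Ev}_{L^2(\R)}\le\frac{\norm v_{L^2(J)}}{\cos\psi},\qquad
\frac{\norm v_{\Hl}}{\sqrt2}\le|Ev|_{1/2}\le\frac{\sqrt2\,\norm v_{\Hl}}{\sin\psi}.
\]
\item[(ii)] The formula $\Tr_\theta v=(R_\psi Ev)|_J$ extends $\Tr_\theta$ to an isomorphism of $L^2(J)$ that maps $\Hl(J)$ isomorphically onto $\Hr(J)$. Its inverse is $\iota\Tr_\theta\iota$.
\item[(iii)] For $u,v\in\Hl(J)$ we have $\dual{\partial_tu,\Tr_\theta v}=\dual{\partial_tEu,R_\psi Ev}_\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal G$ be the closed subspace of all $U\in L^2(\R)$ that vanish on $(-\infty,0)$ and for which $R_\psi U$ vanishes on $(T,\infty)$. For $U\in\mathcal G$ the product $U\cdot R_\psi U$ vanishes outside $J$, so \eqref{eq:lineR} gives
\begin{equation}\label{eq:L2}
\cos\psi\,\norm U_{L^2(\R)}^2=(U,R_\psi U)_{L^2(J)}\le\norm U_{L^2(J)}\norm U_{L^2(\R)} .
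\end{equation}
This proves uniqueness and the $L^2$-estimate.

For existence, first let $v\in C^\infty(\overline J)$ vanish near $0$. Such functions are dense in $L^2(J)$, $\Hl(J)$ and $H^1_{0,}(J)$. The function $g=D_+^\theta v$ is smooth on $\overline J$, so its extension by zero satisfies $|\widehat g(\omega)|\le C/(1+|\omega|)$. Define
\[
U=I_+^\theta g,\qquad W=I_-^\theta g\qquad\text{on }\R .
\]
Both belong to $H^{1/2}(\R)$, because $|\omega|^{-2\theta}(1+|\omega|)^{-1}$ is integrable for $0<\theta<1/2$. Since $(-i\omega)^{-\theta}=e^{i\psi\sgn\omega}(i\omega)^{-\theta}$, we have $W=R_\psi U$. By construction $U=0$ on $(-\infty,0)$, $U=v$ on $J$, $W=\Tr_\theta v$ on $J$, and $W=0$ on $(T,\infty)$. Hence $U=Ev$.

Both $U$ and $Fv$ extend $v$ and vanish on $(-\infty,0)$. By \eqref{eq:lineR} and Lemma~\ref{lem:compare},
\[
\sin\psi\,|U|_{1/2}^2=\dual{\partial_tU,W}_\R=\dual{\partial_tv,W|_J}=\dual{\partial_tFv,W}_\R\le\sqrt2\,\norm v_{\Hl}|U|_{1/2}.
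\]
Together with \eqref{eq:L2} and density, this proves existence for all $v$ and the upper bounds in (i). The lower bound for $|Ev|_{1/2}$, the boundedness of $\Tr_\theta:\Hl(J)\to\Hr(J)$, and (iii) follow from Lemma~\ref{lem:compare}.

It remains to invert $\Tr_\theta$. On $\R$ the reflection $\iota$ anticommutes with $\Hb$, so $R_\psi\iota R_\psi=\iota$. For $U=Ev$, the function $\iota R_\psi U$ vanishes on $(-\infty,0)$, and its image $\iota U$ under $R_\psi$ vanishes on $(T,\infty)$. By uniqueness $\iota R_\psi U=E(\iota\Tr_\theta v)$, and therefore $\Tr_\theta\iota\Tr_\theta v=\iota v$. This says $(\iota\Tr_\theta)^2=I$, which completes the proof of (ii).
\end{proof}

\begin{remark}\label{rem:kernel}
For $v\in H^1_{0,}(J)$, Fubini's theorem gives $(\Tr_\theta v)(t)=\int_0^Tk_\theta(t,\tau)\,\partial_\tau v(\tau)\,d\tau$ with
\[
k_\theta(t,\tau)=\frac{\sin\pi\theta}\pi\int_{\max\{t,\tau\}}^T(s-t)^{\theta-1}(s-\tau)^{-\theta}\,ds .
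\]
For $\theta=1/4$ the substitution $y^4=(s-t)/(s-\tau)$ yields the elementary kernel
\[
k_{1/4}(t,\tau)=\frac1{\sqrt2\,\pi}\Big(\log\Big|\frac{1+\xi}{1-\xi}\Big|+2\arctan\xi-\pi\mathbf 1_{\{t<\tau\}}\Big),\qquad\xi=\Big(\frac{T-t}{T-\tau}\Big)^{1/4}.
\]
Equivalently, $\Tr_\theta$ is a combination of the identity and a weighted finite Hilbert transform. This relation between left- and right-sided integrals is classical \cite[\S11]{SKM}.
\end{remark}

\section{Coercive Formulation of the Parabolic Problem}\label{sec:pde}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $Q=J\times\Omega$. We consider
\begin{equation}\label{eq:pde}
\partial_tu-\operatorname{div}_x(a\nabla_xu)=f\ \text{ in }Q,\qquad u=0\ \text{ on }J\times\partial\Omega,\qquad u(0)=0 .
\end{equation}
The matrix $a(t,x)$ is symmetric and measurable. We assume that
\begin{equation}\label{eq:contrast}
a_0(x)\le a(t,x)\le\kappa\,a_0(x)\qquad\text{a.e.\ in }Q
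\end{equation}
for some $\kappa\ge1$ and some bounded, measurable, symmetric and uniformly positive definite $a_0$. Thus $\kappa$ measures only the variation in time, and $\kappa=1$ is admissible whenever $a$ does not depend on $t$. For the heat equation $a=a_0=I$.

We equip $V=H^1_0(\Omega)$ with the norm $\norm{a_0^{1/2}\nabla_x\cdot}_{L^2(\Omega)}$ and the space $\X$ of \eqref{eq:XY} with
\[
\norm v_\X^2=\norm v_{\Hl(J;L^2(\Omega))}^2+\norm v_{L^2(J;V)}^2 .
\]
The space $\Y$ is normed analogously. The weak form of \eqref{eq:pde} is $Bu=f$ in $\Y'$, where
\[
\dual{Bu,w}=\dual{\partial_tu,w}+(a\nabla_xu,\nabla_xw)_{L^2(Q)},\qquad u\in\X,\ w\in\Y .
\]
The operators of Section~\ref{sec:time} act on functions with values in a separable Hilbert space componentwise in an orthonormal basis. They obey the same estimates and commute with $\nabla_x$. In particular, $\Tr_\theta:\X\to\Y$ is an isomorphism.

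\subsection{Coercivity and quasi-optimality}

With the constants of \eqref{eq:const}, we choose $\theta=\psi_\kappa/\pi$ and define
\[
b(u,v)=\dual{Bu,\Tr_\theta v},\qquad u,v\in\X .
\]
For the heat equation $\theta=1/4$. Since $I_-^\theta$ is the adjoint of $I_+^\theta$, the form is then given by \eqref{eq:quarter} on smooth functions.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:contrast}. For all $u,v\in\X$,
\begin{equation}\label{eq:coercive}
\frac1{2\kappa C_\kappa}\norm v_\X^2\le b(v,v)\le2\kappa C_\kappa\norm v_\X^2,\qquad|b(u,v)|\le C_\kappa\norm u_b\norm v_b .
\end{equation}
Let $f\in\Y'$, and let $\X_h\subset\X$ be any closed subspace. Then $Bu=f$ has a unique solution $u\in\X$, the problem
\begin{equation}\label{eq:galerkin}
b(u_h,v_h)=\dual{f,\Tr_\theta v_h}\qquad\forall v_h\in\X_h
\end{equation}
has a unique solution $u_h\in\X_h$, and
\begin{equation}\label{eq:qo}
\norm{u-u_h}_b\le C_\kappa\inf_{v_h\in\X_h}\norm{u-v_h}_b,\qquad
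\norm{u-u_h}_\X\le2\kappa C_\kappa^2\inf_{v_h\in\X_h}\norm{u-v_h}_\X .
\end{equation}
For $\kappa=1$ the constants in \eqref{eq:qo} are $\sqrt2$ and $4$.
\end{theorem}

\begin{proof}
Write $\psi=\psi_\kappa$ and extend $a$ by $a_0$ for $t\notin J$. Let $A$ be the multiplication by $a_0^{-1/2}aa_0^{-1/2}$ on $L^2(\R\times\Omega)^d$, so that $A=A^*$ and $I\le A\le\kappa I$. Put $Z_v=a_0^{1/2}\nabla_xEv$.

By \eqref{eq:supp}, $AZ_u$ vanishes for $t<0$ and $R_\psi Z_v$ vanishes for $t>T$. Together with Theorem~\ref{thm:T}(iii) this gives
\begin{equation}\label{eq:identity}
b(u,v)=\dual{\partial_tEu,R_\psi Ev}_\R+(AZ_u,R_\psi Z_v)_{L^2(\R\times\Omega)} .
\end{equation}
For $u=v$ complex, the first term lies in $\Sigma_\psi$ by \eqref{eq:lineC}, and the second by Lemma~\ref{lem:ellipse}. Hence $b(z,z)\in\Sigma_\psi$ for all complex $z$.

For real $v$, Theorem~\ref{thm:T}(i) shows that
\[
\norm v_{L^2(J;V)}^2\le(AZ_v,Z_v)\le\kappa C_\kappa^2K^{-1}\norm v_{L^2(J;V)}^2 .
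\]
We insert this, \eqref{eq:lineR}, Lemma~\ref{lem:ellipse} and the bounds for $|Ev|_{1/2}$ into \eqref{eq:identity}. The result is
\begin{align*}
b(v,v)&\ge C_\kappa^{-1}\Big(\tfrac12\norm v_{\Hl(J;L^2(\Omega))}^2+\kappa^{-1/2}\norm v_{L^2(J;V)}^2\Big),\\
b(v,v)&\le C_\kappa\Big(2\norm v_{\Hl(J;L^2(\Omega))}^2+\kappa^{3/2}K^{-1}\norm v_{L^2(J;V)}^2\Big).
\end{align*}
Since $K\ge\sqrt\kappa/2$, the first part of \eqref{eq:coercive} follows. Lemma~\ref{lem:cea}(i) gives the second part.

By the Lax--Milgram lemma, \eqref{eq:galerkin} is uniquely solvable. For $\X_h=\X$ it is equivalent to $Bu=f$, because $\Tr_\theta$ maps $\X$ onto $\Y$. The first estimate in \eqref{eq:qo} is Lemma~\ref{lem:cea}(i), and the second follows by the norm equivalence in \eqref{eq:coercive}.
\end{proof}

None of these constants depends on $T$, $\Omega$ or $a_0$. The theorem covers unstructured and anisotropic space--time meshes, sparse grids, $hp$-spaces and reduced bases. It also shows that $u_h\to u$ for every $f\in\Y'$ whenever the spaces $\X_h$ are asymptotically dense.

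\subsection{Optimality of the constant}

We call $\mathcal S$ a \emph{transformation in time} if it is a bounded operator on $L^2(J)$ that maps $\Hl(J)$ boundedly into $\Hr(J)$. Such an operator maps $\X$ into $\Y$ and defines the bounded form $b_{\mathcal S}(u,v)=\dual{Bu,\mathcal Sv}$.

A single coefficient with a moving interface is enough for the lower bound. For $\tau\in\R$ let $\alpha_\tau(t)=1$ if $t<\tau$ and $\alpha_\tau(t)=\kappa$ otherwise. We fix a continuous function $\gamma:\Omega\to\R$ whose range contains $[0,T]$ and set
\begin{equation}\label{eq:interface}
a(t,x)=\alpha_{\gamma(x)}(t)\,a_0(x).
\end{equation}
This coefficient satisfies \eqref{eq:contrast}. For $\kappa=1$ and $a_0=I$ it gives the heat equation.

\begin{theorem}\label{thm:optimal}
Let $a$ be given by \eqref{eq:interface}, and let $\mathcal S$ be any transformation in time for which $b_{\mathcal S}$ is coercive on $\X$. Suppose that, for some norm $\norm\cdot_*$ on $\X$ coming from an inner product, the Galerkin approximations for $b_{\mathcal S}$ satisfy
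\[
\norm{u-u_h}_*\le C\inf_{v_h\in\X_h}\norm{u-v_h}_*
\]
for all $u\in\X$ and all one-dimensional $\X_h\subset\X$. Then $C\ge C_\kappa$.
\end{theorem}

\begin{proof}
Since $C_\kappa>1$, we may assume $C>1$ and write $C=1/\sin\beta$ with $0<\beta<\pi/2$. By Lemma~\ref{lem:cea}(ii), $b_{\mathcal S}(z,z)\in\Sigma_\beta$ for all complex $z$. Below, $(\cdot,\cdot)$ is the inner product of $L^2$ in time and $\norm\cdot$ the corresponding norm.

\emph{Step 1: Separation of the two terms.} For $v\in C_c^\infty(J;\C)$ and real $\varphi\in V$,
\[
b_{\mathcal S}(v\varphi,v\varphi)=\norm\varphi_{L^2(\Omega)}^2(v',\mathcal Sv)+\int_\Omega(\alpha_{\gamma(x)}v,\mathcal Sv)\,a_0\nabla_x\varphi\cdot\nabla_x\varphi\,dx\ \in\ \Sigma_\beta .
\]
Given $\tau\in[0,T]$, take functions $\varphi_n$ with $\norm{\varphi_n}_V=1$ whose supports shrink to a point where $\gamma=\tau$. Then $\norm{\varphi_n}_{L^2(\Omega)}\to0$ by Friedrichs' inequality. Since $(\alpha_\tau v,\mathcal Sv)$ is continuous in $\tau$, we get $b_{\mathcal S}(v\varphi_n,v\varphi_n)\to(\alpha_\tau v,\mathcal Sv)$. For $\tau=T$ we combine this with coercivity. Finally, we use one fixed $\varphi$ with $\norm\varphi_{L^2(\Omega)}=1$. Altogether there are constants $c,M>0$, independent of $v$ and $\tau\in[0,T]$, with
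\begin{equation}\label{eq:three}
(\alpha_\tau v,\mathcal Sv)\in\Sigma_\beta,\qquad\Re(v,\mathcal Sv)\ge c\norm v^2,\qquad\dist\big((v',\mathcal Sv),\Sigma_\beta\big)\le M\norm v^2 .
\end{equation}

\emph{Step 2: Passage to the real line.} Let $\mathcal K$ be the set of all real operators $S$ on $L^2(\R)$ with $\norm S\le\norm{\mathcal S}$ such that
\begin{equation}\label{eq:K}
(\alpha_\tau z,Sz)\in\Sigma_\beta,\qquad\Re(z,Sz)\ge c\norm z^2,\qquad(z',Sz)\in\Sigma_\beta
\end{equation}
for all $\tau\in\R$ and $z\in C_c^\infty(\R;\C)$. By density, \eqref{eq:K} extends to $z\in H^1(\R;\C)$, and its first two conditions extend to $z\in L^2(\R;\C)$. The set $\mathcal K$ is convex and compact in the weak operator topology.

To see that $\mathcal K$ is not empty, define the contractions $L_\varepsilon:L^2(\R)\to L^2(J)$ by $(L_\varepsilon z)(t)=\varepsilon^{-1/2}z((t-T/2)/\varepsilon)$, and put $S_\varepsilon=L_\varepsilon^*\mathcal SL_\varepsilon$. Fix $z\in C_c^\infty(\R;\C)$ and $\tau\in\R$. For small $\varepsilon$ we have $T/2+\varepsilon\tau\in J$, and $v=L_\varepsilon z$ lies in $C_c^\infty(J;\C)$ with $\norm v=\norm z$. Moreover,
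\[
(\alpha_\tau z,S_\varepsilon z)=(\alpha_{T/2+\varepsilon\tau}v,\mathcal Sv),\qquad(z,S_\varepsilon z)=(v,\mathcal Sv),\qquad(z',S_\varepsilon z)=\varepsilon\,(v',\mathcal Sv).
\]
By \eqref{eq:three}, every weak limit point of $S_\varepsilon$ as $\varepsilon\to0$ belongs to $\mathcal K$.

\emph{Step 3: Reduction to a rotation.} The Markov--Kakutani theorem \cite[V.10.6]{DS} states that a commuting family of continuous affine maps of a nonempty compact convex set into itself has a common fixed point. Conjugation by translations and by the unitary dilations $z\mapsto\lambda^{1/2}z(\lambda\,\cdot)$, $\lambda>0$, preserves $\mathcal K$. Applied to the translations, the theorem shows that the translation-invariant elements of $\mathcal K$ form a nonempty compact convex set. The dilations preserve this set, so a second application gives $S\in\mathcal K$ that commutes with both groups.

Such an operator is a Fourier multiplier whose symbol is constant on each half-axis. As $S$ is real and $\Re(z,Sz)\ge c\norm z^2$, we obtain $S=\rho R_\psi$ with $\rho>0$ and $|\psi|<\pi/2$. Take $0\ne z\in H^1(\R;\C)$ with $\widehat z$ supported in $(0,\infty)$. Then \eqref{eq:lineC} and \eqref{eq:K} give $e^{i(\pi/2-\psi)}\in\Sigma_\beta$, that is,
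\begin{equation}\label{eq:psi}
\beta\le\psi<\pi/2 .
\end{equation}

\emph{Step 4: The interface.} Let $g_+$ be a real function of norm one that vanishes on $(-\infty,0)$, and let $g_-(t)=g_+(-t)$. Then $(g_\pm,\Hb g_\pm)=0$ and
\[
(g_-,\Hb g_+)=-(g_+,\Hb g_-)=\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{g_+(s)g_+(t)}{s+t}\,ds\,dt=:q .
\]
The supremum of $q$ over such $g_+$ is $1$, because $\pi$ is the best constant in Hilbert's inequality \cite[Theorems 316 and 317]{HLP}. For $\sigma\in\R$ and $z=g_-+\kappa^{-1/2}e^{i\sigma}g_+$ we find $(\alpha_0z,z)=2$ and
\[
(\alpha_0z,\Hb z)=q\big(\kappa^{-1/2}e^{-i\sigma}-\kappa^{1/2}e^{i\sigma}\big)=-2q\big(\sqrt{K-1}\cos\sigma+i\sqrt K\sin\sigma\big).
\]
The condition $\Re(e^{-i\beta}(\alpha_0z,R_\psi z))\ge0$ from \eqref{eq:K} therefore reads
\[
\cos\beta\cos\psi\ge q\sin\psi\big(\sqrt{K-1}\cos\beta\cos\sigma+\sqrt K\sin\beta\sin\sigma\big).
\]
We maximize over $\sigma$, let $q\to1$, and use \eqref{eq:psi} to get
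\[
\cos\beta\cot\beta\ge\cos\beta\cot\psi\ge\sqrt{K-\cos^2\beta}.
\]
Squaring gives $\cot^2\beta\ge K$. Thus $C^2=1+\cot^2\beta\ge C_\kappa^2$.
\end{proof}

\begin{remark}
A symmetric coercive form has the constant $1$ in its own norm. Hence no transformation in time reproduces the symmetry that the polar factor of \cite{LR} gives for the heat equation, and $\sqrt2$ is the exact price for decoupling space and time. We do not claim that the second constant in \eqref{eq:qo} is optimal.
\end{remark}

\begin{remark}
Initial data in $H^1_0(\Omega)$ are handled by subtracting their constant extension in time. For the heat equation with initial data in $L^2(\Omega)$, the trial space would have to contain $\mathcal W=L^2(J;V)\cap H^1(J;V')$. No transformation in time for which $b_{\mathcal S}$ is coercive on $\X$ maps $\mathcal W$ boundedly into $\Y$.

To see this, let $(\mu_j,\varphi_j)$ be the $L^2$-normalized Dirichlet eigenpairs. Coercivity for $v\varphi_1$ implies $\norm v_{\Hl}\le C(\norm{\mathcal Sv}_{\Hr}+\norm v_{L^2})$. The functions $e^{-\mu_jt}\varphi_j$ are bounded in $\mathcal W$, so the right-hand side would stay bounded for $v_j=e^{-\mu_1t}-e^{-\mu_jt}$. However, $\norm{v_j}_{\Hl}^2\ge c\int_Jv_j^2\,t^{-1}dt\to\infty$, where the inequality is \cite[Ch.~1, Theorem 11.7]{LM}.
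\end{remark}

\subsection{Monotone operators}

For small $\theta$ the operator $\Tr_\theta$ is close to the identity on $L^2(J)$. This allows for nonsymmetric and nonlinear problems. Let $a_0=I$, and let $\mathbf a:Q\times\R^d\to\R^d$ be a Carath\'eodory function with $\mathbf a(\cdot,0)\in L^2(Q)^d$ and
\[
(\mathbf a(\cdot,\xi)-\mathbf a(\cdot,\eta))\cdot(\xi-\eta)\ge m|\xi-\eta|^2,\qquad|\mathbf a(\cdot,\xi)-\mathbf a(\cdot,\eta)|\le L|\xi-\eta| ,
\]
where $0<m\le L$.

\begin{corollary}\label{cor:nonlinear}
Let $\tan\pi\theta=m/(4L)$ and $f\in\Y'$. For every closed subspace $\X_h\subset\X$ there is a unique $u_h\in\X_h$ with
\[
\dual{N(u_h),v_h}:=\dual{\partial_tu_h,\Tr_\theta v_h}+(\mathbf a(\cdot,\nabla_xu_h),\nabla_x\Tr_\theta v_h)_{L^2(Q)}=\dual{f,\Tr_\theta v_h}\qquad\forall v_h\in\X_h .
\]
If $u\in\X$ solves $\partial_tu-\operatorname{div}_x\mathbf a(\cdot,\nabla_xu)=f$ in $\Y'$, then $\norm{u-u_h}_\X\le C\inf_{v_h\in\X_h}\norm{u-v_h}_\X$, with $C$ depending only on $m$ and $L$.
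\end{corollary}

\begin{proof}
Put $\psi=\pi\theta$, so that $\cos\psi>3/4$. By Theorem~\ref{thm:T}, $\Tr_\theta-\cos\psi\,I=\sin\psi\,(\Hb E\,\cdot)|_J$ has norm at most $\tan\psi$ on $L^2(J)$. For $e=v-w$ this gives
\[
\dual{N(v)-N(w),e}\ge\frac{\sin\psi}2\norm e_{\Hl(J;L^2(\Omega))}^2+(m\cos\psi-L\tan\psi)\norm{\nabla_xe}_{L^2(Q)}^2\ge c_0\norm e_\X^2
\]
with $c_0=\frac12\min\{\sin\psi,m\}$. The same theorem shows that $N:\X\to\X'$ is Lipschitz continuous with constant $c_1=\max\{2/\sin^2\psi,L/\cos\psi\}$. Zarantonello's theorem for strongly monotone Lipschitz maps \cite[Theorem 25.B]{Zeidler} gives unique solvability. The estimate with $C=c_1/c_0$ follows from $\dual{N(u)-N(u_h),u-u_h}=\dual{N(u)-N(u_h),u-v_h}$.
\end{proof}

\section{Discretization and Preconditioning}\label{sec:disc}

Theorem~\ref{thm:main} reduces the error analysis to approximation theory. We carry this out for the tensor-product spaces of \cite{LR}, with arbitrary polynomial degrees.

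\subsection{Error estimates}

Let $\Omega$ be a polytope and $\X_h=X_{h_t}\otimes V_{h_x}$. Here $X_{h_t}\subset H^1_{0,}(J)$ and $V_{h_x}\subset H^1_0(\Omega)$ consist of the continuous piecewise polynomials of degrees $p_t,p_x\ge1$ on quasi-uniform, shape-regular simplicial meshes. Let
\[
1/2<s\le p_t+1,\qquad1\le r\le p_x+1,
\]
and define $\varrho$ and $\norm\cdot_{s,r}$ as in \eqref{eq:LR}. Constants in this subsection are independent of $h_t$, $h_x$ and $u$.

We use the following standard facts about the $L^2$-projections $P_t$ onto $X_{h_t}$ and $P_x$ onto $V_{h_x}$; see, e.g., \cite{EG}. For $v\in H^s(J)$ with $v(0)=0$, $v_h\in X_{h_t}$ and $w\in H^r(\Omega)\cap H^1_0(\Omega)$,
\begin{gather}
\norm{v-P_tv}_{L^2}+h_t^{1/2}\big(\norm{v-P_tv}_{\Hl}+|(v-P_tv)(T)|\big)\le Ch_t^s\norm v_{H^s},\label{eq:Pt}\\
\norm{\partial_tv_h}_{L^2}\le Ch_t^{-1/2}\norm{v_h}_{\Hl},\qquad
\norm{w-P_xw}_{L^2}+h_x\norm{w-P_xw}_{H^1}\le Ch_x^r\norm w_{H^r}.\label{eq:Px}
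\end{gather}
Estimate \eqref{eq:Pt} follows by comparing $P_tv$ with the nodal interpolant and using inverse inequalities. The case $r=1$ of \eqref{eq:Px} contains the $H^1$-stability of $P_x$. We also need the interpolation inequalities
\begin{equation}\label{eq:mult}
\norm v_{\Hl}\le C\norm v_{L^2}^{1-\frac1{2s}}\norm v_{H^s}^{\frac1{2s}},\qquad
\norm w_{H^1}\le C\norm w_{L^2}^{1-\frac1r}\norm w_{H^r}^{\frac1r}.
\end{equation}
All of these carry over to the corresponding Bochner spaces.

We also treat the scheme of \cite{LR} for the heat equation. The transformation $\Hb_T$ maps $\sin(\omega_kt)$ to $\cos(\omega_kt)$. It is isometric on $L^2(J)$ and from $\Hl(J)$ to $\Hr(J)$, and it satisfies $\dual{\partial_tv,\Hb_Tv}=\norm v_{\Hl}^2$ and $(v,\Hb_Tv)_{L^2(J)}\ge0$ \cite{SZ}. For $w\in\X\cap H^s(J;L^2(\Omega))$ and $v_h\in\X_h$, testing with $(\Hb_T+I)v_h$ and integrating by parts gives
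\begin{align*}
\widehat b(w,v_h)={}&\dual{\partial_tw,\Hb_Tv_h}+(\nabla_xw,(\Hb_T+I)\nabla_xv_h)_{L^2(Q)}\\
&+(w(T),v_h(T))_{L^2(\Omega)}-(w,\partial_tv_h)_{L^2(Q)} .
\end{align*}
The discrete solution $\widehat u_h\in\X_h$ of \cite{LR} is characterized by $\widehat b(u-\widehat u_h,v_h)=0$ for all $v_h\in\X_h$.

\begin{theorem}\label{thm:rates}
Let $u\in\X$ solve \eqref{eq:pde} with $\norm u_{s,r}<\infty$. Then the solution of \eqref{eq:galerkin} satisfies
\begin{equation}\label{eq:rate}
\norm{u-u_h}_\X\le C\big(h_x^\varrho+h_t^{\varrho s/r}\big)\norm u_{s,r},\qquad\frac{\varrho s}r=\min\Big\{s-\frac12,\ s\Big(1-\frac1r\Big)\Big\}.
\end{equation}
For the heat equation the same bound holds for $\norm{u-\widehat u_h}_\X$. The bound is sharp: for every pair of meshes there is a function $0\ne u\in C_c^\infty(Q)$ with
\begin{equation}\label{eq:sharp}
\inf_{v_h\in\X_h}\norm{u-v_h}_\X\ge c\big(h_x^\varrho+h_t^{\varrho s/r}\big)\norm u_{s,r}.
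\end{equation}
\end{theorem}

\begin{proof}
\emph{The new scheme.} Normalize $\norm u_{s,r}=1$ and write
\[
\eta=u-P_xP_tu=(I-P_x)u+P_x(I-P_t)u .
\]
The maps $P_x$ and $I-P_x$ are contractions on the Sobolev spaces of $L^2(\Omega)$-valued functions of time, and $I-P_t$ is a contraction on $L^2(J;H^r(\Omega))$. From \eqref{eq:Pt}--\eqref{eq:mult} and the $H^1$-stability of $P_x$ we obtain
\begin{align*}
\norm{(I-P_x)u}_{L^2(J;V)}&\le Ch_x^{r-1},\\
\norm{(I-P_x)u}_{\Hl(J;L^2(\Omega))}&\le C\norm{(I-P_x)u}_{L^2(Q)}^{1-\frac1{2s}}\le Ch_x^{r(1-\frac1{2s})},\\
\norm{P_x(I-P_t)u}_{\Hl(J;L^2(\Omega))}&\le Ch_t^{s-\frac12},\\
\norm{P_x(I-P_t)u}_{L^2(J;V)}&\le C\norm{(I-P_t)u}_{L^2(Q)}^{1-\frac1r}\le Ch_t^{s(1-\frac1r)} .
\end{align*}
Thus $\norm\eta_\X\le C(h_x^\varrho+h_t^{\varrho s/r})$, and \eqref{eq:rate} follows from Theorem~\ref{thm:main}.

\emph{The scheme of \cite{LR}.} Let $e_h=\widehat u_h-P_xP_tu$. The properties of $\Hb_T$ and Galerkin orthogonality give
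\[
\norm{e_h}_\X^2+\tfrac12\norm{e_h(T)}_{L^2(\Omega)}^2\le\widehat b(e_h,e_h)=\widehat b(\eta,e_h).
\]
Since $P_x\eta=P_x(u-P_tu)$, we may replace $\eta$ by $u-P_tu$ in the last two terms of $\widehat b(\eta,e_h)$. By \eqref{eq:Pt} and \eqref{eq:Px},
\[
\widehat b(\eta,e_h)\le2\norm\eta_\X\norm{e_h}_\X+Ch_t^{s-1/2}\big(\norm{e_h(T)}_{L^2(\Omega)}+\norm{e_h}_\X\big).
\]
Hence $\norm{e_h}_\X\le C(\norm\eta_\X+h_t^{s-1/2})$, and the triangle inequality yields the claim.

\emph{Sharpness.} Let $g\in C_c^\infty(0,1)$ and $\varphi\in C_c^\infty(\{|x|<1\})$ have $L^2$-norm one and be orthogonal to the polynomials of degree at most $p_t$ and $p_x$, respectively. For a small fixed $c_0>0$ put
\[
\varepsilon=c_0\max\{h_x,h_t^{s/r}\}\le1,\qquad\delta=\varepsilon^{r/s},\qquad
u(t,x)=\delta^{-1/2}g\Big(\frac t\delta\Big)\,\varepsilon^{-d/2}\varphi\Big(\frac{x-x_0}\varepsilon\Big).
\]
If the maximum is $h_x$, we choose $x_0$ so that the ball of radius $\varepsilon$ about $x_0$ lies in one element. Otherwise $(0,\delta)$ lies in the first time interval, and we take a fixed $x_0\in\Omega$. In both cases $u\in C_c^\infty(Q)$ is orthogonal to $\X_h$ in $L^2(Q)$, $\norm u_{L^2(Q)}=1$, and $\norm u_{s,r}\le C\varepsilon^{-r}$.

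Let $w\in\X$. As $\varphi$ has mean zero, Poincar\'e's inequality gives $|(w,u)_{L^2(Q)}|\le C\varepsilon\norm w_\X$. As $g$ has mean zero, $\int_\R|\omega|^{-1}|\widehat g|^2d\omega$ is finite. Plancherel's identity and Lemma~\ref{lem:compare}(ii) then give $|(w,u)_{L^2(Q)}|\le C\delta^{1/2}\norm w_\X$. For $w=u-v_h$ we have $(w,u)_{L^2(Q)}=1$, so
\[
\frac{\norm{u-v_h}_\X}{\norm u_{s,r}}\ge c\,\varepsilon^r\max\{\varepsilon^{-1},\delta^{-1/2}\}=c\,\varepsilon^\varrho .
\]
This proves \eqref{eq:sharp}.
\end{proof}

\begin{remark}
Young's inequality gives $h_t^{s(1-1/r)}\le h_x^{r-1}+h_t^s/h_x$, so \eqref{eq:rate} implies \eqref{eq:LR}. Unlike \eqref{eq:LR}, it does not deteriorate when the spatial mesh is refined. For the parabolic regularity $s=1$, $r=2$ and $h_t\simeq h_x=h$, estimate \eqref{eq:LR} gives no convergence, whereas \eqref{eq:rate} gives the optimal order $h^{1/2}$.
\end{remark}

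\subsection{Matrices and preconditioning}

If $a$ does not depend on $t$, the Galerkin matrix has the same Kronecker structure $\mathbf A_t\otimes\mathbf M_x+\mathbf M_t\otimes\mathbf K_x$ as in \cite{LR}, with the usual spatial mass and stiffness matrices. The temporal basis functions and their derivatives are combinations of the truncated powers $q_{\tau,j}(t)=(t-\tau)_+^j/j!$. For these,
\[
(q_{\tau,j},\Tr_\theta q_{\sigma,l})_{L^2(J)}=\frac1{\Gamma(j+1+\theta)\Gamma(l+1-\theta)}\int_{\max\{\tau,\sigma\}}^T(t-\tau)^{j+\theta}(t-\sigma)^{l-\theta}\,dt .
\]
For $\theta=1/4$ and $\tau\ne\sigma$, the substitution $y^4=(t-\tau)/(t-\sigma)$ makes the integrand rational. For $\tau=\sigma$ it is a polynomial. Thus the temporal matrices are elementary on arbitrary meshes and for all degrees.

The logarithm in the GMRES estimate of \cite{LR} disappears as well.

\begin{corollary}
Let $\mathbf B$ be the matrix of $b$ on any finite-dimensional $\X_h\subset\X$. Let $\mathbf D$ be symmetric with $c_1\norm{v_h}_\X^2\le\underline v^\top\mathbf D\underline v\le c_2\norm{v_h}_\X^2$, where $c_1>0$ and $\underline v$ is the coefficient vector of $v_h$. Then the GMRES residuals for $\mathbf D^{-1/2}\mathbf B\mathbf D^{-1/2}$ satisfy
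\[
\norm{\underline r_k}_2\le(1-\nu^2)^{k/2}\norm{\underline r_0}_2,\qquad\nu=\frac{c_1}{4\kappa^2C_\kappa^3c_2}.
\]
If $\mathbf D$ is the symmetric part of $\mathbf B$, one can take $\nu=1/C_\kappa$.
\end{corollary}

\begin{proof}
Elman's estimate \cite{EES} gives this bound whenever $\nu$ is at most the smallest eigenvalue of the symmetric part of the matrix divided by its spectral norm. By \eqref{eq:coercive}, that eigenvalue is at least $(2\kappa C_\kappa c_2)^{-1}$, and the norm is at most $2\kappa C_\kappa^2/c_1$. If $\mathbf D$ is the symmetric part of $\mathbf B$, these bounds become $1$ and $C_\kappa$.
\end{proof}

In particular, the BPX preconditioner of \cite{LR}, which is spectrally equivalent to the matrix of $\norm\cdot_\X^2$, leads to an iteration bound that is independent of the mesh.

\section{Conclusions and Outlook}

On a finite time interval, the transformation $I_-^\theta D_+^\theta$ makes a parabolic operator bounded and coercive in the full energy norm. Every conforming Galerkin method is then quasi-optimal, and the constant $C_\kappa$ is the best that a transformation in time can achieve. Neither regularity of the coefficient nor a relation between the mesh sizes is required, and strongly monotone problems are covered after reducing $\theta$.

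The results here are analytical, and we report no computations. Fast application of the dense temporal matrices and quadrature on unstructured space--time meshes remain to be studied. The same is true of error estimates in $L^2(Q)$, where a duality argument has to account for the algebraic endpoint singularities of $\Tr_\theta$ and its inverse.

\end{document}
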